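# The exact order of Galerkin variational integrators in contact mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the discrete Herglotz principle gives an order-preserving bijection between consistent discrete Lagrangians and consistent contact integrators. We then determine the order of the Galerkin contact integrator built from polynomials of degree $\ell$ and a Runge–Kutta method of order $u$. Under a nondegeneracy condition on the weights it is $\min(2\ell,u,2\kappa)$, where $\kappa\ge u-\ell+1$ is an explicit invariant of the tableau. The value $\min(2\ell,u)$ conjectured by Bravetti, Seri, Vermeeren and Zadra holds when $u\ge 2\ell-2$, and has counterexamples for every other pair $(\ell,u)$. No convexity is assumed, so we also obtain superconvergence for forced Galerkin integrators, a problem left open by Ober-Blöbaum and Vermeeren.

## 1. Known results and what is new

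Vermeeren, Bravetti and Seri [2] introduced contact variational integrators. Anahory Simoes, Martín de Diego, Lainz Valcázar and de León [1] proved that the flow of a regular discrete Lagrangian $L_d(q_0,q_1,z_0)$ is a conformal contactomorphism. They also constructed an exact discrete Lagrangian, whose discrete flow is the continuous flow. They left error analysis and higher-order methods for future work. The geometric theory has since been extended, for example to skew algebroids [13].

The best results on the order that I know of are the following.

* **Contact systems.** Bravetti, Seri, Vermeeren and Zadra [3] defined Galerkin contact integrators and conjectured that their order is $\min(2\ell,u)$ [3, Remark 1]. I know of no earlier proof or disproof.
* **Conservative systems.** A discrete Lagrangian of order $r$ gives an integrator of order $r$. This is due to Marsden and West [4], with the proof completed by Patrick and Cuell [5]; see [14] for a recent treatment on Lie groups. For Galerkin methods with a quadrature rule of order $m$, Hall and Leok [6] give the order $\min(\ell,m)$. The order $\min(2\ell,m)$ was observed for Gauss and Lobatto rules in [7] and proved for special families in [8]. Ober-Blöbaum and Vermeeren [9, Theorem 4] state it in general, assuming that all discrete and continuous critical curves are minimizers.
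* **Forced systems.** Variational error analysis is available [10, 15]. General superconvergence is left open in [9, §§6–7], because the critical curves of the doubled Lagrangian are not minimizers.

This paper proves the following.

1. Theorem 1 strengthens both results of [1]. Every consistent contact integrator comes from a unique discrete Lagrangian, the two have the same order, and their leading errors determine each other.
2. Theorem 2, the main result, gives the exact order of the Galerkin method for each tableau with positive definite Gram matrix. The lower bound holds for all regular Lagrangians, including indefinite ones.
3. Corollary 3 decides the conjecture of [3] for every pair $(\ell,u)$.
4. Corollary 4 solves the problem on forced systems from [9].

Theorem 2 also corrects the conservative theory. The formula $\min(2\ell,m)$ requires $m\ge 2\ell-2$, even when all critical curves are minimizers (Example B). The principal claim of [9], order $2\ell$ for sufficiently accurate quadrature, is confirmed and extended.

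Several ideas are borrowed. The rescaling $v=(q_1-q_0)/h$ follows [5]. The use of stationarity to double the approximation order follows [9]. The doubling of variables for forced systems follows [10, 11]. The order reduction found here is related to the one Hager [12] found for Runge–Kutta methods in optimal control.

## 2. Statements

### Conventions

All functions are $C^\infty$. The step $h$ ranges over a neighbourhood of $0$, and statements are about germs at an arbitrary point and $h=0$. The initial time is a smooth parameter, which we set to $0$.

For a smooth function of $h$ and other variables, $O(h^r)$ means $h^r$ times a smooth function. By Taylor's theorem this is equivalent to the usual bound holding for each fixed value of the other variables. Such estimates are therefore locally uniform, and may be differentiated in the other variables.

Let $L(t,q,v,z)$, with $q,v\in\mathbb R^n$ and $z\in\mathbb R$, be *regular*, meaning that $L_{vv}$ is invertible. The Herglotz equations are
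$$\tfrac{d}{dt}L_v=L_q+L_zL_v,\qquad \dot q=v,\qquad \dot z=L .$$
Write $x=(q,v,z)$, $\mathbb FL(x)=(q,L_v,z)$, $H=p\cdot v-L$ and $\eta=dz-p\cdot dq$. In the variables $y=(q,p,z)$ the equations become $\dot y=X_H(y)$, where
$$X_H=(H_p,\,-H_q-pH_z,\;p\cdot H_p-H).$$
We have $\eta(X_H)=-H$ and $\mathcal L_{X_H}\eta=-H_z\eta$. Let $\varphi_h$ be the flow from time $0$ to time $h$.

A *consistent contact integrator* is a smooth family $\Phi_h=\mathrm{id}+hX_H+O(h^2)$ with $\Phi_h^*\eta=\sigma_h\eta$ for some function $\sigma_h$. It has *order at least $r$* if $\Phi_h-\varphi_h=O(h^{r+1})$.

A *consistent discrete Lagrangian* is a function
$$L_d(q_0,q_1,z_0;h)=h\,\Lambda\Big(q_0,\frac{q_1-q_0}{h},z_0,h\Big),$$
where $\Lambda(x,h)$ is smooth and $\Lambda(x,0)=L(0,x)$. In the variables $x$, the discrete Legendre transforms of [1] are
$$F^-_h(x)=\Big(q,\frac{\Lambda_v-h\Lambda_q}{1+h\Lambda_z},z\Big),\qquad F^+_h(x)=(q+hv,\ \Lambda_v,\ z+h\Lambda). \tag{1}$$
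The discrete Herglotz flow is $\Phi^\Lambda_h=F_h^+\circ(F_h^-)^{-1}$.

**Theorem 1.** Let $L$ be regular.

(a) The map $\Lambda\mapsto\Phi^\Lambda$ is a bijection from consistent discrete Lagrangians to consistent contact integrators. In particular, $\varphi=\Phi^{\Lambda^e}$ for a unique $\Lambda^e$, smooth through $h=0$, and $h\Lambda^e$ is the exact discrete Lagrangian.

(b) For $r\ge1$, $\Phi^\Lambda$ has order at least $r$ if and only if $\Lambda-\Lambda^e=O(h^r)$. If $\Lambda-\Lambda^e=h^re(x,h)$, then
$$\Phi^\Lambda_h-\varphi_h=h^{r+1}X_E+O(h^{r+2}),\qquad E=-e(\cdot,0)\circ\mathbb FL^{-1}. \tag{2}$$

### Galerkin contact integrators

Fix $\ell\ge1$ and a Runge–Kutta tableau $(a_{ij},b_i,c_i)$, explicit or implicit. The construction of [3] is as follows. For a polynomial $\hat q$ of degree at most $\ell$ with $\hat q(0)=q_0$ and $\hat q(h)=q_1$, apply one Runge–Kutta step to
$$\dot z=L(t,\hat q(t),\dot{\hat q}(t),z),\qquad z(0)=z_0 .$$
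Then $L_d(q_0,q_1,z_0;h)$ is the critical value of $z_1-z_0$ with respect to $\hat q$. We use the critical point whose velocity is close to the constant $(q_1-q_0)/h$. Its existence and uniqueness are proved in §5.

Let $P_0,P_1,\dots$ be the orthonormal Legendre polynomials on $[0,1]$. We attach four objects to the tableau.

* The *quadrature order* $m$ is the largest integer such that $\sum_i b_i\pi(c_i)=\int_0^1\pi$ for all polynomials $\pi$ of degree less than $m$.
* The *scalar order* $u$ is the largest integer such that the local error is $O(h^{u+1})$ for every scalar equation $\dot z=f(t,z)$. It is at least the classical order, and $u\le m$.
* The *Gram matrix* is $G_{jk}=\sum_i b_iP_j(c_i)P_k(c_i)$, for $1\le j,k\le \ell-1$.
* The *sensitivity order* $\kappa$ is defined next.

Given functions $f(t,z)$, $g(t,z)$ and a polynomial $\pi$, apply one Runge–Kutta step of size $1$ to
$$\zeta'(\tau)=f(h\tau,h\zeta)+\varepsilon\,\pi(\tau)\,g(h\tau,h\zeta),\qquad\zeta(0)=0 .$$
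Let $D[\pi;f,g](h)$ be the $\varepsilon$-derivative, at $\varepsilon=0$, of the numerical value minus the exact value $\zeta(1)$. Then $\kappa$ is the largest integer such that
$$D[\pi;f,g]=O(h^\kappa)\quad\text{for all } f,\ g\text{ and all }\pi\text{ with }\deg\pi\le \ell-1 .$$
Formula (5) below expresses $D$ in terms of the tableau.

Call the method *admissible* if $m\ge\ell$ and $G$ is invertible. If $m\ge2\ell-1$, this is automatic and $G=I$. The matrix $G$ is also positive definite whenever the weights are nonnegative and at least $\ell$ distinct nodes have positive weight. For $\ell=1$ the empty matrix counts as positive definite.

**Theorem 2.** Consider an admissible method, and put
$$\rho=\min(2\ell,\,u,\,2\kappa),\qquad \rho_0=\min\big(2\ell,\,m,\,2(m-\ell+1)\big).$$
Then $\max(1,u-\ell+1)\le\kappa\le m-\ell+1$, and the following hold.

(a) For every regular $L$, the Galerkin method is a well-defined consistent contact integrator of order at least $\rho$. If $L$ does not depend on $z$, its order is at least $\rho_0$.

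(b) If $G$ is positive definite, there is a Lagrangian $L(t,q,v,z)$ with $n=1$ and $L_{vv}=1$ for which the order is exactly $\rho$.

(c) If $G$ is positive definite, there is a $z$-independent Lagrangian with $n=1$ and $L_{vv}=1$ for which the map on $(q,p)$ has order exactly $\rho_0$. When $\rho_0<m$, the harmonic oscillator is one.

**Corollary 3 (the conjecture of [3]).** Let $\ell,r\ge1$. Consider Runge–Kutta methods of classical order $r$ with $G$ invertible.

(a) If $r\ge2\ell-2$, all of them give order at least $\min(2\ell,r)$ for every regular $L$.

(b) If $\ell\le r\le 2\ell-3$, all of them give order at least $2(r-\ell+1)$, and some explicit one gives exactly this order on the harmonic oscillator. This order is less than $\min(2\ell,r)$.

(c) If $r<\ell$, some explicit one gives an inconsistent integrator for the free particle.

Now let $L(t,q,v)$ be regular and let $F(t,q,v)$ be a force. The forced Galerkin method (see [9, §6]) is the discrete Lagrange–d'Alembert principle on polynomials. Given $(q_0,p_0)$, it asks for $p_1$ and a polynomial $\hat q$ of degree at most $\ell$, with $\hat q(0)=q_0$, such that
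$$h\sum_ib_i\big[(L_q+F)\cdot\chi+L_v\cdot\dot\chi\big]_{t=c_ih}=p_1\cdot\chi(h)-p_0\cdot\chi(0) \tag{3}$$
for all polynomials $\chi$ of degree at most $\ell$. Here $L_q$, $L_v$ and $F$ are evaluated along $\hat q$. One then sets $q_1=\hat q(h)$.

**Corollary 4 (forced systems).** For an admissible quadrature rule, (3) defines a method of order at least $\rho_0$ for the equation $\frac d{dt}L_v=L_q+F$. In particular, every rule with $m\ge2\ell$ gives order at least $2\ell$.

## 3. Proof of Theorem 1

**(a)** At $h=0$ both maps in (1) equal $\mathbb FL$. They are therefore local diffeomorphisms whose inverses depend smoothly on $h$. Subtracting them gives
$$F_h^+-F_h^-=hY_h,\qquad Y_h=\Big(v,\ \frac{\Lambda_q+\Lambda_z\Lambda_v}{1+h\Lambda_z},\ \Lambda\Big).$$
Hence
$$\Phi_h^\Lambda=\mathrm{id}+h\,Y_h\circ(F_h^-)^{-1}. \tag{4}$$
Since $Y_0=X_H\circ\mathbb FL$, this integrator is consistent. It is contact, as shown in [1, 2], because
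$$(F_h^+)^*\eta=(1+h\Lambda_z)\,dz-(\Lambda_v-h\Lambda_q)\cdot dq=(1+h\Lambda_z)(F_h^-)^*\eta .$$

Conversely, let $\Phi$ be a consistent contact integrator. Write
$$\Phi_h(y)=\big(q+hV(y,h),\ p_1(y,h),\ z+hS(y,h)\big)$$
with $V$ and $S$ smooth. At $h=0$ we have $V=H_p$ and $S=p\cdot H_p-H$. So $\Psi_h(y)=(q,V(y,h),z)$ satisfies $\Psi_0=\mathbb FL^{-1}$ and is a local diffeomorphism. Define
$$\Lambda(\cdot,h)=S(\cdot,h)\circ\Psi_h^{-1}.$$
This function is smooth and equals $L$ at $h=0$.

In the coordinates $x=\Psi_h(y)$, the contact condition reads
$$d(z+h\Lambda)-p_1\cdot d(q+hv)=\sigma_h\,(dz-p\cdot dq).$$
Comparing the coefficients of $dv$, $dz$ and $dq$ gives
$$p_1=\Lambda_v,\qquad\sigma_h=1+h\Lambda_z,\qquad\sigma_h\,p=\Lambda_v-h\Lambda_q$$
for $h\neq0$, and by continuity for $h=0$. Thus $\Psi_h^{-1}=F_h^-$ and $\Phi=\Phi^\Lambda$.

If $\Phi=\Phi^{\tilde\Lambda}$ for some $\tilde\Lambda$, then (4) shows that this construction returns $\tilde\Lambda$. So the map is bijective.

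The flow $\varphi$ is itself a consistent contact integrator. For it, $hS=z(h)-z(0)=\int_0^hL\,dt$ along the solution, which is the exact discrete Lagrangian.

**(b)** Suppose that $\Lambda=\Lambda^e+h^re$. For a small independent parameter $\varepsilon$, let $K(y,h,\varepsilon)$ be the function $Y_h\circ(F^-_h)^{-1}$ built from $\Lambda^e+\varepsilon e$. It is smooth in all its variables. By (4),
$$\Phi_h^\Lambda-\varphi_h=h\big(K(\cdot,h,h^r)-K(\cdot,h,0)\big)=h^{r+1}\partial_\varepsilon K(\cdot,0,0)+O(h^{r+2}).$$
Now $K(\cdot,0,\varepsilon)=X_{H^\varepsilon}$, where $H^\varepsilon$ is the critical value over $v$ of $p\cdot v-L-\varepsilon e(\cdot,0)$. Therefore $\partial_\varepsilon H^\varepsilon|_{\varepsilon=0}=E$. Since $X_H$ is linear in $H$, this proves (2).

For the converse, let $\Phi^\Lambda$ have order at least $r$. Consistency gives $\Lambda-\Lambda^e=O(h)$. Suppose that $\Lambda-\Lambda^e=h^je$ with $1\le j<r$. Then (2) forces $X_E=0$, so $E=-\eta(X_E)=0$ and $\Lambda-\Lambda^e=O(h^{j+1})$. Induction finishes the proof. ∎

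## 4. The sensitivity order

Let $z(t)$ solve $\dot z=f(t,z)$ with $z(0)=0$, and let $Z_i=h\sum_ja_{ij}f(hc_j,Z_j)$ be the stage values. Define
$$\mu_i=b_i+h\sum_j\mu_j\,f_z(hc_j,Z_j)\,a_{ji},\qquad \mu(\tau)=\exp\int_{h\tau}^hf_z(t,z(t))\,dt .$$
The $\varepsilon$-derivatives $k_i'$ of the stage slopes satisfy
$$k_i'=\pi(c_i)g(hc_i,Z_i)+hf_z(hc_i,Z_i)\sum_ja_{ij}k_j' .$$
Multiplying by $\mu_i$ and summing gives $\sum_i b_ik_i'=\sum_i\mu_i\pi(c_i)g(hc_i,Z_i)$. Variation of constants gives the derivative of the exact value. Hence
$$D[\pi;f,g]=\sum_i\mu_i\,\pi(c_i)\,g(hc_i,Z_i)-\int_0^1\mu(\tau)\,\pi(\tau)\,g(h\tau,z(h\tau))\,d\tau. \tag{5}$$
In particular, $D$ is bilinear in $(\pi,g)$, and
$$h\,D[\tau\pi;f,g]=D[\pi;f,tg]. \tag{6}$$

**Lemma 5.** Assume $m\ge\ell$. Then $u\ge1$, $D[1;f,g]=O(h^u)$, and
$$\max(1,u-\ell+1)\le\kappa\le m-\ell+1 .$$
If $f$ and $g$ do not depend on $z$ and $\deg\pi\le\ell-1$, then $D[\pi;f,g]=O(h^{m-\ell+1})$.

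*Proof.* Since $\sum_i b_i=1$, we have $u\ge1$. The quantity $hD[1;f,g]$ is the $\varepsilon$-derivative of the local error for $\dot z=f+\varepsilon g$, so it is $O(h^{u+1})$. By (6),
$$h^kD[\tau^k;f,g]=D[1;f,t^kg]=O(h^u).$$
This gives $\kappa\ge u-\ell+1$.

At $h=0$, (5) is $g(0,0)$ times the quadrature error of $\pi$, which vanishes when $\deg\pi\le\ell-1$. So $\kappa\ge1$.

If $f$ and $g$ do not depend on $z$, then (5) is the quadrature error of $\pi(\tau)g(h\tau)$. Expanding $g$ shows that this is $O(h^{m-\ell+1})$. For $\pi=\tau^{\ell-1}$ and $g=t^{m-\ell+1}$ it is a nonzero multiple of $h^{m-\ell+1}$, which gives the upper bound on $\kappa$. ∎

## 5. The error of the Galerkin discrete Lagrangian

Throughout this section the method is admissible and $L$ is regular.

### Rescaled actions

Let $\mathcal C$ be the Banach space of continuous maps $w:[0,1]\to\mathbb R^n$ with $\int_0^1 w=0$. Let $\mathcal V\subset\mathcal C$ be the subspace of polynomials of degree at most $\ell-1$. Put $W(\tau)=\int_0^\tau w$. For $h\ne0$, the curves
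$$t\mapsto q+tv+hW(t/h),\qquad w\in\mathcal V,$$
are exactly the polynomials of degree at most $\ell$ joining $q$ to $q+hv$ in time $h$.

Consider the equation
$$\zeta'=L\big(h\tau,\ q+h\tau v+hW(\tau),\ v+w(\tau),\ z+h\zeta\big),\qquad \zeta(0)=0. \tag{7}$$
For $w\in\mathcal C$, let $A(x,w,h)=\zeta(1)$. For $w\in\mathcal V$, let $A_d(x,w,h)$ be the result of one Runge–Kutta step of size $1$ applied to (7). Then $hA$ and $hA_d$ are the exact and numerical increments of $z$ along the curve.

At $h=0$ the right side of (7) does not depend on $\zeta$. Apply the implicit function theorem to the integral form of (7) and to the stage equations. It shows that $A$ and $A_d$ are smooth near $w=0$, $h=0$. Moreover,
$$A(x,w,0)=\int_0^1L(0,q,v+w,z)\,d\tau,\qquad A_d(x,w,0)=\sum_ib_iL(0,q,v+w(c_i),z).$$

Put $M=L_{vv}(0,x)$. Then
$$\partial_w^2A(x,0,0)[\delta,\tilde\delta]=\int_0^1\delta\cdot M\tilde\delta\,d\tau. \tag{8}$$
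Since $m\ge\ell$, we have $\partial_wA_d(x,0,0)=0$. In the Legendre basis of $\mathcal V$,
$$B:=\partial_w^2A_d(x,0,0)=G\otimes M,$$
which is invertible.

So $A_d(x,\cdot,h)$ has a unique critical point $w_d(x,h)$ near $0$. It is smooth, and $w_d=O(h)$. The Galerkin discrete Lagrangian is
$$\Lambda(x,h)=A_d(x,w_d(x,h),h).$$
It is smooth and equals $L$ at $h=0$, so it is consistent. From now on we omit the arguments $x$ and $h$ of $A$ and $A_d$.

### The exact solution and its projection

The proof of Theorem 1(a), applied to $\varphi$, gives a solution of the Herglotz equations with initial point $\Psi_h^{-1}(x)$. Its position $Q(t)=Q(t;x,h)$ is smooth in $(t,x,h)$ and satisfies
$$Q(0)=q,\qquad\int_0^1\dot Q(h\tau)\,d\tau=v.$$
Write $q^{(j)}=\partial_t^jQ(0;x,0)$. This is the $j$-th derivative at time $0$ of the solution with initial data $x$.

Set $w_e(\tau)=\dot Q(h\tau)-v$, an element of $\mathcal C$. Then $w_e=O(h)$, and
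$$A(w_e)=\Lambda^e,\qquad \partial_wA(w_e)=0. \tag{9}$$
The second identity is Herglotz's principle. To check it, let $\delta\in\mathcal C$, $\Delta=\int_0^\tau\delta$ and $\mu(\tau)=\exp\int_{h\tau}^hL_z\,dt$. The Herglotz equations give $(\mu L_v)'=h\mu L_q$, so
$$\partial_wA(w_e)\delta=\int_0^1\mu\,(L_v\cdot\delta+hL_q\cdot\Delta)\,d\tau=\big[\mu L_v\cdot\Delta\big]_0^1=0 .$$

Let $w_*$ be the $L^2$-orthogonal projection of $w_e$ onto $\mathcal V$. Expand $\dot Q(h\tau)$ in powers of $h\tau$, and use that $P_k$ is orthogonal to polynomials of lower degree. This gives
$$w_*=\sum_{k=1}^{\ell-1}h^k\alpha_k(x,h)P_k,\qquad w_e-w_*=C_\ell\, h^\ell q^{(\ell+1)}P_\ell+O(h^{\ell+1}). \tag{10}$$
Here the $\alpha_k$ are smooth, and $C_\ell=\frac1{\ell!}\int_0^1\tau^\ell P_\ell\,d\tau\neq0$.

Define
$$\mathcal R=A_d(w_*)-A(w_*),\qquad \Gamma=\partial_wA_d(w_*)\in\mathcal V^* .$$

**Proposition 6.** We have $\mathcal R=O(h^u)$, $\Gamma=O(h^{\min(\kappa,\ell+1)})$, and
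$$\Lambda-\Lambda^e=\tfrac12C_\ell^2\,h^{2\ell}\,q^{(\ell+1)}\!\cdot Mq^{(\ell+1)}+\mathcal R-\tfrac12\,\Gamma\cdot B^{-1}\Gamma+O\big(h^{2\min(\ell,\kappa)+1}\big). \tag{11}$$
If $L$ does not depend on $z$, the same holds with $u$ and $\kappa$ replaced by $m$ and $\kappa_0:=m-\ell+1$.

*Proof.* **Step 1: the projection error.** On the segment from $w_e$ to $w_*$, the Hessian of $A$ equals (8) up to $O(h)$. Taylor's formula at $w_e$, together with (9) and (10), gives
$$A(w_*)-\Lambda^e=\tfrac12C_\ell^2h^{2\ell}\,q^{(\ell+1)}\!\cdot Mq^{(\ell+1)}+O(h^{2\ell+1}). \tag{12}$$
In the same way, for $\delta\in\mathcal V$,
$$\partial_wA(w_*)\delta=\int_0^1(w_*-w_e)\cdot M\delta\,d\tau+O(h^{\ell+1})=O(h^{\ell+1}). \tag{13}$$
The integral vanishes because $M\delta\in\mathcal V$.

**Step 2: the Runge–Kutta error.** The curve that corresponds to $w_*$ is
$$q_*(t)=q+tv+\sum_k\alpha_k(x,h)\int_0^th^kP_k(s/h)\,ds .$$
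Each $h^kP_k(s/h)$ is a polynomial in $(s,h)$. So $q_*$ is smooth in $(t,x,h)$, including at $h=0$. This property can fail for the curve that corresponds to $w_d$, which is why we apply the Runge–Kutta estimates only at $w_*$.

Let $f_*(t,\xi)$, $g_*(t,\xi)$ and $\tilde g_*(t,\xi)$ be the values of $L$, $L_v$ and $L_q$ at $(t,q_*(t),\dot q_*(t),z+\xi)$. They depend smoothly on the parameters $(x,h)$. The estimates that define $u$ and $\kappa$ apply to such families. To see this, rename the parameter $h$ as $\lambda$, apply the estimate for each $(x,\lambda)$, factor out the power of $h$ as in §2, and set $\lambda=h$.

The quantity $h\mathcal R$ is the local error for $\dot\xi=f_*(t,\xi)$ with $\xi(0)=0$. Hence $\mathcal R=O(h^u)$.

Next take $\delta=\pi\omega\in\mathcal V$, with $\pi$ a scalar polynomial and $\omega\in\mathbb R^n$. Put $\Pi=\int_0^\tau\pi$. Differentiating (7) in the direction $\delta$ gives
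$$\partial_w(A_d-A)(w_*)\,\delta=D[\pi;f_*,g_*\cdot\omega]+h\,D[\Pi;f_*,\tilde g_*\cdot\omega]. \tag{14}$$
The polynomial $\Pi/\tau$ has degree at most $\ell-1$. By (6) and the definition of $\kappa$, both terms in (14) are $O(h^\kappa)$. With (13), this gives $\Gamma=O(h^\nu)$, where $\nu=\min(\kappa,\ell+1)$.

**Step 3: the discrete critical point.** On the segment from $w_*$ to $w_d$, the Hessian of $A_d$ is $B+O(h)$. Since $\partial_wA_d(w_d)=0$, we have $\Gamma=(B+O(h))(w_*-w_d)$. Therefore
$$w_*-w_d=B^{-1}\Gamma+O(h^{\nu+1}).$$
Taylor's formula at $w_d$ now gives
$$A_d(w_*)-\Lambda=\tfrac12\,\Gamma\cdot B^{-1}\Gamma+O(h^{2\nu+1}).$$
Combining this with (12) and the definition of $\mathcal R$ proves (11).

If $L$ does not depend on $z$, then $f_*$, $g_*$ and $\tilde g_*$ do not depend on $\xi$. In that case $\mathcal R$ is a quadrature error and is $O(h^m)$. By Lemma 5, (14) is $O(h^{\kappa_0})$. The rest of the proof is unchanged. ∎

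By (11), $\Lambda-\Lambda^e=O(h^\rho)$ in general, and $\Lambda-\Lambda^e=O(h^{\rho_0})$ when $L$ does not depend on $z$. Theorem 1(b) now gives **Theorem 2(a)**.

## 6. Sharpness

Assume that $G$ is positive definite. All examples below have $n=1$ and $M=1$, so $B=G$.

### Proof of Theorem 2(b)

By Theorem 1(b), it suffices to find $L$ and a point $x$ at which $\Lambda-\Lambda^e$ is not $O(h^{\rho+1})$. The following three cases are exhaustive.

**Case 1: $\rho=u$.** Choose $f$ such that the local error for $\dot z=f(t,z)$, $z(0)=0$, is not $O(h^{u+2})$. Take $L=\frac12v^2+f(t,z)$ and $x=0$.

Then $Q\equiv0$. Also $A_d$ is even in $w$, so $w_d=0$. Hence $h(\Lambda-\Lambda^e)$ is exactly that local error.

**Case 2: $2\ell<u$.** By Lemma 5, $\kappa\ge\ell+2$, so $\rho=2\ell$. Take $L=\frac12(v^2-q^2)$. Proposition 6 gives
$$\Lambda-\Lambda^e=\tfrac12C_\ell^2h^{2\ell}\big(q^{(\ell+1)}\big)^2+O(h^{2\ell+1}).$$
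Here $q^{(\ell+1)}$ is one of $\pm q$, $\pm v$, so the leading coefficient does not vanish identically.

**Case 3: $2\kappa<u\le2\ell$.** Here $\rho=2\kappa$. By the definition of $\kappa$, there are $k\le\ell-1$ and functions $f,\hat g$ such that $D[\tau^k;f,\hat g]$ is not $O(h^{\kappa+1})$. Since $u\ge\kappa+1$, Lemma 5 shows that $k\ge1$. We construct a Lagrangian for which this defect is a component of $\Gamma$, up to $O(h^u)$.

Let $z(t)$ solve $\dot z=f$ with $z(0)=0$. Put $\theta(t)=f_z(t,z(t))$ and
$$\psi(t)=\int_0^1s^k\exp\Big(\int_{st}^t\theta\Big)\,\hat g(st,z(st))\,ds .$$
The function $\psi$ is smooth. Differentiating $t^{k+1}e^{-\int_0^t\theta}\psi(t)$ shows that
$$(k+1)\psi+t(\dot\psi-\theta\psi)=\hat g(t,z(t)).$$
Define
$$\beta=\dot\psi-\theta\psi,\qquad g(t,z)=\frac{\hat g(t,z)-t\beta(t)}{k+1},$$
so that $g(t,z(t))=\psi(t)$. Let
$$L=\tfrac12v^2+g(t,z)\,v+\beta(t)\,q+f(t,z).$$

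Along the curve $q\equiv0$, $z=z(t)$, we have $L=f$, $L_v=\psi$, $L_q=\beta$ and $L_z=\theta$. This curve therefore solves the Herglotz equations. So at $x=0$ we have $w_e=w_*=0$, $\partial_wA(w_*)=0$, and $(f_*,g_*,\tilde g_*)=(f,g,\beta)$.

Take $\delta=(k+1)\tau^k-1$, which lies in $\mathcal V$. By (14), (6) and Lemma 5,
$$\Gamma\delta=D[\tau^k;f,(k+1)g+t\beta]-D[1;f,g+t\beta]=D[\tau^k;f,\hat g]+O(h^u).$$
Thus $\Gamma=h^\kappa\Gamma_0+O(h^{\kappa+1})$ with $\Gamma_0\ne0$. At $x=0$, formula (11) becomes
$$\Lambda-\Lambda^e=-\tfrac12h^{2\kappa}\,\Gamma_0\cdot G^{-1}\Gamma_0+O(h^{2\kappa+1}),$$
and the leading coefficient is negative. ∎

### Proof of Theorem 2(c)

**Case 1: $\rho_0=m$.** Take $L=\frac12v^2+t^mq$. By (1) and the criticality of $w_d$,
$$p_1-p_0=h\Lambda_q=h^{m+1}\sum_ib_ic_i^m .$$
The exact increment is $h^{m+1}/(m+1)$. The two differ, by the definition of $m$.

In the remaining cases take $L=\frac12(v^2-q^2)$. By (2), the leading error in $(q,p)$ is $(E_p,-E_q)$. It therefore suffices to show that the coefficient of $h^{\rho_0}$ in $\Lambda-\Lambda^e$ is a nonconstant function of $(q,v)$.

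**Case 2: $2\ell<m$.** As before, this coefficient is $\frac12C_\ell^2(q^{(\ell+1)})^2$, which is nonconstant.

**Case 3: $2\kappa_0<m\le2\ell$.** Here $1\le\kappa_0<\ell$. Put $\Delta=\tau^\ell-\tau$ and $\delta=\Delta'\in\mathcal V$.

For bounded $\tau$, both $\dot q_*(h\tau)$ and $\dot Q(h\tau)$ differ by $O(h^\ell)$ from the Taylor polynomial of $\dot Q(h\tau)$ of degree $\ell-1$. Using $\ddot Q=-Q$, we get
$$\Gamma\delta=\sum_ib_i\big[\dot q_*(h\tau)\Delta'-hq_*(h\tau)\Delta\big]_{\tau=c_i}=\sum_ib_i\,\frac{d}{d\tau}\big[\dot Q(h\tau)\Delta(\tau)\big]_{\tau=c_i}+O(h^\ell).$$

Expand $\dot Q(h\tau)$ in powers $(h\tau)^j$. The polynomial $(\tau^j\Delta)'$ has integral $0$ and degree exactly $j+\ell-1$. Its quadrature sum therefore vanishes for $j<\kappa_0$ and is nonzero for $j=\kappa_0$. Hence
$$\Gamma\delta=C\,h^{\kappa_0}q^{(\kappa_0+1)}+O(h^{\kappa_0+1}),\qquad C\neq0 .$$

By (11), the coefficient of $h^{2\kappa_0}$ in $\Lambda-\Lambda^e$ is negative wherever $q^{(\kappa_0+1)}\ne0$. It vanishes at $q=v=0$, where $\Gamma=0$. So it is nonconstant. ∎

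## 7. Proofs of the corollaries

### Proof of Corollary 3

In (a) and (b) we have $m\ge u\ge r\ge\ell$, so the method is admissible. By Theorem 2, its order is at least
$$\min\big(2\ell,\ r,\ 2(r-\ell+1)\big).$$
The inequality $2(r-\ell+1)\ge r$ holds exactly when $r\ge2\ell-2$. This proves (a) and the lower bound in (b).

For the examples, take the Gauss rule $(\bar b_i,c_i)$ with $\max(\ell,r+1)$ nodes, and set
$$b_i=\bar b_i\big(1+\varepsilon P_r(c_i)\big)$$
with $\varepsilon\ne0$ small. These weights are positive, so $G$ is positive definite. The Gauss rule is exact in degree $2r$. Hence the new rule is exact in degrees below $r$, while $\sum_i b_iP_r(c_i)=\varepsilon$. So $m=r$.

Compute $Z_i=z(c_ih)+O(h^{r+1})$ by one step of size $c_ih$ of any explicit method of order $r$, and put
$$z_1=z_0+h\sum_ib_if(c_ih,Z_i).$$
This is an explicit Runge–Kutta method of order exactly $r$, whose auxiliary stages have weight zero. In the range of (b), Theorem 2(c) shows that it gives order exactly $2(r-\ell+1)$ on the harmonic oscillator.

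For (c), use the same method with $L=\frac12v^2$. Let $\mathbf s$ be the vector with entries $s_k=\sum_ib_iP_k(c_i)$, for $1\le k\le\ell-1$. It is nonzero, because $s_r=\varepsilon$. The critical value of $A_d=\frac12\sum_ib_i(v+w(c_i))^2$ is $\frac12\lambda v^2$, where
$$\lambda=1-\mathbf s\cdot G^{-1}\mathbf s<1 .$$
Also $\lambda>0$, since at least $\ell$ nodes have positive weight. The integrator gives $q_1=q_0+hp_0/\lambda$, which is inconsistent. ∎

### Proof of Corollary 4

We first show that (3) has a locally unique solution. Use the unknowns $(p_1,v,w)$, with $v$ and $w$ as in §5. Use the test functions $\chi(t)=\pi(t/h)\omega$ with $\pi=1$, $\pi=\tau$ and $\pi=\int_0^\tau P_k$ for $1\le k\le\ell-1$.

The resulting equations are smooth at $h=0$. There they have the solution given by $p_1=p_0=L_v(0,q_0,v)$ and $w=0$. The Jacobian at this solution is block triangular, with diagonal blocks $-I$, $M$ and $G\otimes M$. So the implicit function theorem applies.

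Now double the variables, and set
$$\mathbf L(t,q,\chi,\dot q,\dot\chi)=(L_q+F)(t,q,\dot q)\cdot\chi+L_v(t,q,\dot q)\cdot\dot\chi .$$
Its velocity Hessian has the form
$$\begin{pmatrix}*&L_{vv}\\L_{vv}&0\end{pmatrix},$$
so $\mathbf L$ is regular, although indefinite. The momentum conjugate to $\chi$ is $p=L_v$, and the Euler–Lagrange equation for $\chi$ is $\dot p=L_q+F$. Thus the $(q,p)$-components of the flow of $\mathbf L$ form the forced flow.

The discrete action of $\mathbf L$ is the left side of (3), which is linear in $\chi$. At a critical pair, this linear form vanishes on all polynomials with $\chi(0)=\chi(h)=0$. It therefore equals $p_1\cdot\chi(h)-p_0\cdot\chi(0)$ for some $p_0$ and $p_1$. Differentiating the critical value with respect to the endpoint values of $\chi$ identifies $p_0$ and $p_1$ as the discrete momenta conjugate to $\chi$.

So the $(q,p)$-components of the Galerkin integrator of $\mathbf L$ solve (3). By local uniqueness, they coincide with the forced method. Theorem 2(a), applied to $\mathbf L$, gives order at least $\rho_0$. ∎

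## 8. Two explicit examples

**Example A: raising the degree can lower the order.** Take the third-order Shu–Osher method
$$c=(0,1,\tfrac12),\qquad b=(\tfrac16,\tfrac16,\tfrac23),\qquad a_{21}=1,\quad a_{31}=a_{32}=\tfrac14 .$$
Its quadrature rule is Simpson's, so $m=4$. With $\ell=2$, Theorem 2 gives order $3$. With $\ell=3$, the conjecture of [3] also predicts order $3$. The following computation, which is independent of Theorem 2, shows that the order is $2$.

Let $L=\frac12v^2+\gamma z$ with $\gamma\ne0$, and put $s=\gamma h$. The velocities $v_i$ at the three nodes are free, subject only to $\sum_i b_iv_i=v$. Solving the stage equations gives
$$A_d=\sum_i\mu_i\big(\tfrac12v_i^2+\gamma z\big),\qquad \mu=\Big(\frac{(1+s)^2}6,\ \frac{1+s}6,\ \frac23\Big).$$
The critical value is $\Lambda=\dfrac{v^2}{2T}+\dfrac{R-1}{h}\,z$, where
$$R=1+s+\frac{s^2}2+\frac{s^3}6,\qquad T=\sum_i\frac{b_i^2}{\mu_i}=1-\frac s2+\frac{2s^2}3+O(s^3).$$
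By (1), $p_1=Rp_0$ and
$$q_1=q_0+hRT\,p_0=q_0+h\Big(1+\frac s2+\frac{2s^2}{3}+O(s^3)\Big)p_0 .$$
The exact solution has $q(h)=q_0+h\big(1+\frac s2+\frac{s^2}6+O(s^3)\big)p_0$. The local error in $q$ is therefore $\frac12\gamma^2h^3p_0+O(h^4)$.

This example also shows that the order is not determined by $(\ell,u,m)$. Suppose that $c_i=\sum_ja_{ij}$. Expanding (5) to first order in $h$ shows that $\kappa\ge2$ if and only if $m\ge\ell+1$ and
$$\sum_{i,j}b_ja_{ji}c_i^k=\frac1{(k+1)(k+2)}\qquad(0\le k\le\ell-1).$$
For the Shu–Osher method and $k=2$, the left side is $\frac16$ instead of $\frac1{12}$.

Kutta's third-order method has $c=(0,\frac12,1)$, $a_{21}=\frac12$, $a_{31}=-1$, $a_{32}=2$ and Simpson's weights. It has the same $u$ and $m$, and it satisfies these conditions for $\ell=3$. By Theorem 2 it gives order $3$.

**Example B: the conservative case.** Take $\ell=3$, nodes $(0,\frac12,\frac34)$ and weights $(\frac29,\frac13,\frac49)$. Then $m=3$ and $G$ is positive definite. For the harmonic oscillator and small $h>0$, both actions are strictly convex on curves with fixed endpoints, so all critical curves are minimizers. Nevertheless, Theorem 2(c) gives order exactly $2$, whereas $\min(2\ell,m)=3$.

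Thus [9, Theorem 4] needs the additional hypothesis $m\ge2\ell-2$. Its proof applies the quadrature error bound to the discrete minimizer, whose higher derivatives need not stay bounded as $h\to0$. The term $-\frac12\Gamma\cdot B^{-1}\Gamma$ in (11) accounts for the difference.
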